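\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dinf}{\mathbb{D}_\infty}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Nuc}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Branch groups and property (FA)]{Branch groups and property (FA), without hyperbolic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Delzant and Grigorchuk proved that a quotient isomorphic to $\Z$ or
$\Dinf$ is the only obstruction to property (FA) for a finitely
generated branch group. We give a short proof which uses neither the
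classification of isometries of a tree nor Serre's fixed point lemma.
Their theorem on hyperbolic spaces is derived from one instance of the
four point inequality, and their indicable branch group is treated by
a direct argument.
\end{abstract}

\maketitle

\section*{Introduction}

A group has Serre's property (FA) if it fixes a vertex whenever it
acts on a simplicial tree without inversion \cite{serre}. The infinite
cyclic group $\Z$ and the infinite dihedral group $\Dinf$ act on a
line with no fixed point, so an (FA)-group maps onto neither of them.
For branch groups, which form one of the three classes arising in the
description of just infinite groups \cite{gri}, Delzant and Grigorchuk
established the converse.

\begin{theorem}[\cite{dg}]\label{A}
A finitely generated branch group has property (FA) exactly when
neither $\Z$ nor $\Dinf$ is a quotient of it.
\end{theorem}

In \cite{dg} this is deduced from a theorem on actions on Gromov
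hyperbolic spaces (Theorem~\ref{C} below). A shorter route to the
elementarity of these actions, valid in any hyperbolic space, is due
to Balasubramanya, Fournier-Facio and Genevois
\cite[Proposition~4.21]{bfg}. Cornulier and Kar \cite{ck} gave a
parallel argument for wreath products acting on trees. All these
proofs go through hyperbolic elements. One classifies the isometries,
and shows that an action without hyperbolic elements is elliptic or
parabolic (theorems of Serre and Tits for trees, and of Gromov in
general). If there is a hyperbolic element, one finds another in a
factor of a direct product, and compares its axis with those of its
conjugates. Most of the work lies in the two classification results.

The proofs below need none of these steps. For trees, we consider the
points least displaced by a finite set of isometries with no common
fixed point. These points cannot span a tripod, so they lie on an
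interval, which the centralizer of the set preserves.
Theorem~\ref{A} follows in a few lines; its complete proof consists of
Lemma~\ref{factors}, Propositions~\ref{tree} and~\ref{line}, and the
paragraph after them. For hyperbolic spaces, we apply the four point
inequality to the parallelogram spanned by two commuting isometries.
This shows that two commuting groups with unbounded orbits have the
same limit set, made of one or two points.

Our two statements on commuting groups (Propositions~\ref{tree}
and~\ref{limit}) also follow from the classical theory, and novelty is
claimed only for the way they are proved and used. The reduction to
the first level of the branch structure comes from \cite{dg}. The joint
displacement function is a standard tool (see \cite{bf}), and the
distance computation in Proposition~\ref{tree} is the one used to
construct axes in \cite[I.6.4]{serre}. The four point inequality is
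applied to orbit points in a similar spirit in \cite[Chapter~9]{cdp}.

The condition on quotients in Theorem~\ref{A} cannot be dropped. Let
$L$ be generated by the first Grigorchuk group and the binary adding
machine.

\begin{theorem}[\cite{dg}]\label{B}
The group $L$ is branch and contracting, and $\Z$ is a quotient of it.
\end{theorem}

In \cite{dg} the branch property is obtained by commutator
calculations at every level, and the epimorphism by an analysis of a
rewriting process. In Section~\ref{example} we show instead that $L$
is regular branch over the subgroup generated by its squares, and we
obtain the epimorphism by counting points on the boundary of the tree.

\section{Definitions and notation}

Let $G$ act on a spherically homogeneous rooted tree. The rigid
stabilizer of a vertex consists of the elements supported on the
subtree below it, and $rist_G(n)$ is the product of the rigid
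stabilizers of the vertices of level $n$.

\begin{definition}
A group $G$ is \emph{geometrically branch} if it has a faithful level
transitive action on such a tree with every $rist_G(n)$ of finite
index. It is \emph{(algebraically) branch} if it has a decreasing
sequence of normal subgroups $R_n$ of finite index, with trivial
intersection, such that $R_n$ is a direct product of $k_1\cdots k_n$
factors ($k_i\geq 2$) permuted transitively by conjugation, and each
decomposition refines the preceding one.
\end{definition}

The first condition implies the second. In Section~\ref{fixed} we use
only the case $n=1$ of the second: $G$ has a normal subgroup of finite
index
\begin{equation}\label{R}
R=V_1\times\dots\times V_k,\qquad k\geq 2,
\end{equation}
whose factors are permuted transitively by conjugation.

\begin{definition}
A group has property (FL) if each of its isometric actions on $\R$ has
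a fixed point.
\end{definition}

For finitely generated groups, (FL) amounts to having no quotient $\Z$
or $\Dinf$. Indeed, in a finitely generated group of isometries of
$\R$ with no fixed point, the translations form a subgroup $\Z^n$,
$n\geq1$, of index at most two. Any reflection acts on it by $-1$, and
we may factor out $\Z^{n-1}$.

By a \emph{tree} we mean a simplicial tree or a complete $\R$-tree. A
path in a tree which does not backtrack is a geodesic. A group acting
with a bounded orbit fixes the centre of that orbit, and hence fixes a
vertex if the action is simplicial and without inversion.

Let $X$ be a metric space with a base point $o$. For an isometry $g$
and points $p,q$, put
\[
|g|=d(o,go),\qquad
\langle p,q\rangle=\tfrac12\bigl(d(o,p)+d(o,q)-d(p,q)\bigr).
\]
The space is \emph{$\delta$-hyperbolic} if any four points satisfy
\begin{equation}\label{four}
d(p,r)+d(q,w)\leq
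\max\{d(p,q)+d(r,w),\ d(q,r)+d(w,p)\}+2\delta .
\end{equation}
With $w=o$ this reads
$\langle p,r\rangle\geq\min\{\langle p,q\rangle,\langle q,r\rangle\}-\delta$.
A sequence $p_n$ converges to a point of the boundary $\partial X$ if
$\langle p_m,p_n\rangle\to\infty$, and a sequence $q_n$ converges to
the same point if and only if $\langle p_n,q_n\rangle\to\infty$. The
\emph{limit set} $\Lambda(A)$ of a group $A$ of isometries is the set
of points of $\partial X$ which are limits of sequences in $Ao$. It
does not depend on $o$, so $\Lambda(gAg^{-1})=g\Lambda(A)$.

Two subsets $P,Q$ of a set are \emph{commensurate} if their symmetric
difference is finite. We then put
$\ind(P,Q)=|P\setminus Q|-|Q\setminus P|$. This is the sum of the
values of $1_P-1_Q$, so that
\begin{equation}\label{add}
\ind(P,Q)+\ind(Q,Q')=\ind(P,Q').
\end{equation}

\section{Fixed points for actions of branch groups}\label{fixed}

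We keep the terminology of \cite{dg}. A group acting by isometries is
\emph{elliptic} if its orbits are bounded. A non-elliptic group acting
on a hyperbolic space $X$ is \emph{parabolic} if it fixes exactly one
point of $\partial X$, and \emph{loxodromic} if it preserves a pair of
points of $\partial X$. In these three cases it is \emph{elementary}.

The next statement is Theorem~3 of \cite{dg}, where $X$ is assumed
throughout to be proper and geodesic, or a tree.

\begin{theorem}\label{C}
Let a branch group $G$ act by isometries on a hyperbolic space $X$.

a) The action is elementary.

b) If $G$ has (FL) and $X$ is a graph of bounded valence, the action
is elliptic or parabolic.

c) If $X$ is complete and CAT(0), an elliptic action has a fixed
point.

d) If $X$ is a proper CAT($-1$) space or a tree, $G$ has a fixed point
in $X\cup\partial X$ or an invariant line.

e) If $X$ is a tree and $G$ is finitely generated, $G$ has a fixed
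point or an invariant line, and is not parabolic.
\end{theorem}

Part e) gives the two following consequences, also from \cite{dg}.

\begin{corollary}
For a finitely generated branch group, (FL) is equivalent to the fixed
point property on complete $\R$-trees.
\end{corollary}

\begin{corollary}
If a finitely generated branch group splits as a nontrivial amalgam or
an HNN extension, the Bass--Serre tree is a line.
\end{corollary}

\begin{proof}
The group fixes no point of this tree and is transitive on its edges,
so the invariant line is the whole tree.
\end{proof}

We first prove Theorem~\ref{A}. Two groups are said to \emph{commute}
if every element of one commutes with every element of the other.

\begin{lemma}\label{factors}
If a branch group $G$ acts on a metric space and is not elliptic, then
no factor $V_i$ in \eqref{R} is elliptic. If $G$ is finitely
generated, so are the $V_i$.
\end{lemma}

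\begin{proof}
If one factor is elliptic, all are, being conjugate. Then $G$ is
elliptic, because $|gh|\leq|g|+|h|$ and $G=FV_1\cdots V_k$ with $F$
finite. For the second assertion, $V_i$ is a quotient of the finite
index subgroup $R$.
\end{proof}

\begin{proposition}\label{tree}
Let $A$ and $B$ be commuting non-elliptic groups acting on a tree $T$,
with $A$ finitely generated. Then $B$ preserves exactly one line.
\end{proposition}

\begin{proof}
Let $S$ be a finite generating set of $A$. The function
\[
f(p)=\max_{s\in S}d(p,sp)
\]
is positive, since $A$ fixes no point, and it is $B$-invariant. Let
$M$ be the set where $f$ is minimal. (In a simplicial tree we consider
$f$ on vertices only, where it takes integer values. In an $\R$-tree
the minimum is attained by Lemma~\ref{min} below.) The subtree $I$
spanned by $M$ is $B$-invariant.

Suppose that $I$ has a branch point $p$, so that $M$ meets three
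components of $T\setminus\{p\}$. Choose $s\in S$ with $d(p,sp)=f(p)$,
and $q\in M$ in a component containing neither $sp$ nor $s^{-1}p$. The
path $[q,p]\cup[p,sp]\cup[sp,sq]$ does not backtrack at $p$, because
$p$ separates $q$ from $sp$. It does not backtrack at $sp$, because
$p$ separates $q$ from $s^{-1}p$. Hence
\[
f(q)\geq d(q,sq)=f(p)+2d(p,q)>f(p),
\]
which contradicts $q\in M$.

Thus $I$ is isometric to an interval of $\R$. An interval other than
$\R$ has at most two isometries, and $B$ is not elliptic, so $I$ is a
line. For the same reason, the projection to $I$ of any $B$-invariant
line is all of $I$, and such a line must therefore equal $I$.
\end{proof}

\begin{proposition}\label{line}
A non-elliptic action of a finitely generated branch group $G$ on a
tree preserves a line.
\end{proposition}

\begin{proof}
By Lemma~\ref{factors}, Proposition~\ref{tree} applies to $A=V_1$ and
$B=V_2$. The unique $V_2$-invariant line is preserved by $R$, since
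$V_2$ is normal in $R$. It is then the unique $R$-invariant line, and
is preserved by $G$, since $R$ is normal in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $G$ act on a simplicial tree without inversion and without fixed
vertex. The action is not elliptic, so it preserves a line. The image
of $G$ in the automorphism group $\Dinf$ of this line is infinite,
hence isomorphic to $\Z$ or $\Dinf$. Conversely, the groups
$\langle t\mapsto t+2\rangle\simeq\Z$ and
$\langle t\mapsto t+2,\ t\mapsto -t\rangle\simeq\Dinf$ act on the line
with vertex set $\Z$ without inversion and without fixed vertex.
\end{proof}

We turn to Theorem~\ref{C}. The first lemma serves only to extend the
above to $\R$-trees.

\begin{lemma}\label{min}
For a finite set $S$ of isometries of an $\R$-tree, the function
$f(p)=\max_{s\in S}d(p,sp)$ attains its minimum.
\end{lemma}

\begin{proof}
Let $F$ be the compact subtree $\bigcup_{s\in S}[o,s^{-1}o]$, and let
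$p$ be the projection to $F$ of an arbitrary point $q$. For $s\in S$
we have $p\in[q,o]$ and $p\in[q,s^{-1}o]$, whence $sp\in[sq,o]$. So
$p$ and $sp$ are obtained by sliding $q$ and $sq$ towards $o$ by the
same length. In a tree this does not increase their distance. Thus
$f(p)\leq f(q)$, and it suffices to minimize $f$ on $F$.
\end{proof}

\begin{lemma}\label{par}
Commuting isometries $a,b$ of a $\delta$-hyperbolic space satisfy
\[
\langle ao,bo\rangle+\langle a^{-1}o,bo\rangle
\geq\min\{|a|,|b|\}-\delta .
\]
\end{lemma}

\begin{proof}
The quadrilateral $o,\,ao,\,abo,\,bo$ has successive sides
$|a|,|b|,|a|,|b|$, and diagonals $d(a^{-1}o,bo)$ and $d(ao,bo)$. By
\eqref{four}, half the sum of the diagonals is at most
$\max\{|a|,|b|\}+\delta$. Subtract this from $|a|+|b|$.
\end{proof}

\begin{proposition}\label{limit}
Let $A$ and $B$ be commuting non-elliptic groups acting on a
hyperbolic space. Then $\Lambda(A)=\Lambda(B)$, and this set has one
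or two points.
\end{proposition}

\begin{proof}
Fix $a_n\in A$ with $|a_n|\geq 2n+\delta$. By Lemma~\ref{par}, for
each $b\in B$ with $|b|\geq 2n+\delta$ there is a sign $\eps=\pm1$
such that
\begin{equation}\label{sign}
\langle a_n^{\eps}o,bo\rangle\geq n .
\end{equation}

Take $b_m\in B$ with $|b_m|\to\infty$. By the pigeonhole principle we
can choose signs $\eps_1,\eps_2,\dots$ in turn so that, for each $n$,
infinitely many $m$ satisfy $\langle a_i^{\eps_i}o,b_mo\rangle\geq i$
for all $i\leq n$. Hyperbolicity gives
$\langle a_i^{\eps_i}o,a_n^{\eps_n}o\rangle\geq i-\delta$ for
$i\leq n$. So $a_n^{\eps_n}o$ converges at infinity, and
$\Lambda(A)\neq\emptyset$.

Any $\xi\in\Lambda(B)$ is the limit of a sequence $b_no$ with
$b_n\in B$ and $|b_n|\geq2n+\delta$. By \eqref{sign} there are signs
$\eps_n(\xi)$ with $a_n^{\eps_n(\xi)}o\to\xi$. Hence
$\Lambda(B)\subset\Lambda(A)$, and equality holds by symmetry. Among
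any three points of $\Lambda(B)$, two have the same sign for
infinitely many $n$, and these two coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
a) Suppose that $G$ is not elliptic. By Lemma~\ref{factors} and
Proposition~\ref{limit}, the groups $V_i$ have a common limit set
$\Lambda$ with one or two points. Since $G$ permutes the $V_i$, it
preserves $\Lambda$. So $G$ is parabolic or loxodromic.

c) This is the circumcentre theorem: a group of isometries of a
complete CAT(0) space with a bounded orbit has a fixed point
\cite[II.2.8]{bh}.

d) Combine a) and c) with the fact that two boundary points of such a
space are joined by a unique line.

e) The first assertion follows from Proposition~\ref{line}. Let $G$ be
non-elliptic, with invariant line $I$. A fixed point in $\partial X$
is an end of $I$, as otherwise its projection to $I$ would be fixed.
The other end of $I$ is then fixed too, so $G$ is not parabolic.

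b) Here we follow the counting argument of \cite{dg}. The cases of a
line and a circle are clear, and in any other graph isometries permute
the vertices. By a), it suffices to show that a loxodromic group $G$
does not have (FL). Put $\eps(g)=1$ or $-1$ according as $g$ fixes or
exchanges the two points of the invariant pair.

Let $U$ be the $G$-invariant set of vertices lying on geodesic lines
between these points. Such lines exist, and they all lie within some
integer distance $D$ of one of them, $\ell:\Z\to U$
\cite[III.H.3]{bh}. Put $o=\ell(0)$, and choose $\pi:U\to\Z$ with
$\pi(\ell(n))=n$ and $d(u,\ell(\pi(u)))\leq D$. The fibres of $\pi$
are nonempty, and have at most $N$ elements for some $N$ because the
valence is bounded. Moreover $|\pi(u)-\pi(v)|$ is within $2D$ of
$d(u,v)$, hence within $4D$ of $|\pi(gu)-\pi(gv)|$. Applying this to
the pairs $(u,\ell(n))$ and $(o,\ell(n))$ with $n$ large, and
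subtracting, we get
\begin{equation}\label{rough}
|\pi(gu)-\pi(go)-\eps(g)\pi(u)|\leq 8D .
\end{equation}

Let $G$ act on subsets of $U$ by $g*P=gP$ if $\eps(g)=1$, and
$g*P=U\setminus gP$ otherwise. Put $H=\pi^{-1}[0,\infty)$. By
\eqref{rough}, the set $g*H$ differs from $\pi^{-1}[\pi(go),\infty)$
in at most $C=(16D+1)N$ vertices. It is therefore commensurate with
$H$, and $c(g)=\ind(g*H,H)$ satisfies $|c(g)|\geq|\pi(go)|-C$. In
particular $c$ is unbounded. Since
$\ind(g*P,g*Q)=\eps(g)\ind(P,Q)$, formula \eqref{add} gives
$c(gh)=c(g)+\eps(g)c(h)$. So $g\cdot t=\eps(g)t+c(g)$ is an isometric
action on $\R$ with unbounded orbits.
\end{proof}

\begin{remark}
In a), the set $\Lambda$ is the limit set of $G$ itself, so the action
is also elementary in the stronger sense of \cite{bfg}. Indeed,
commuting isometries satisfy
$\langle abo,ao\rangle+\langle abo,bo\rangle=|ab|$. Hence
$\Lambda(AB)=\Lambda(A)\cup\Lambda(B)$ for commuting groups, and
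$\Lambda(G)=\Lambda(R)=\Lambda$.
\end{remark}

\section{A branch group mapping onto $\Z$}\label{example}

Let $\Tree$ be the rooted tree of finite words in $0$ and $1$.
Automorphisms act on the left. The \emph{section} $g|_v$ is defined by
$g(vw)=g(v)\,g|_v(w)$, so that $(gh)|_v=g|_{h(v)}\,h|_v$. We write
$(g_0,g_1)$ for the automorphism which fixes the first level and has
sections $g_0,g_1$ there. Let $a$ change the first letter of a word,
and put
\[
b=(a,c),\qquad c=(a,d),\qquad d=(1,b),\qquad x=a(1,x).
\]
The elements $a,b,c,d$ generate the first Grigorchuk group, and
satisfy the relations $a^2=b^2=c^2=d^2=bcd=1$. The adding machine $x$
adds one to a number written in binary with the lowest digit first. It
is transitive on every level, and $ax=(1,x)$, $xa=(x,1)$.

The group $L=\langle a,b,c,d,x\rangle=\langle a,b,d,x\rangle$ contains
all sections of its elements. As observed in \cite{dg}, the second
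coordinates of $aba$, $d$, $b$, $c$, $ax$ are $a,b,c,d,x$.
Consequently each $g\in L$ is the second coordinate of some
$\hat g=(g',g)\in L$.

Let $K$ be the subgroup generated by all squares in $L$. It is normal,
contains $[L,L]$, and has index at most $16$.

\begin{proposition}\label{branch}
The group $K$ contains $K\times K$, and $L$ is geometrically branch.
\end{proposition}

\begin{proof}
Let $N=\{h\in L:(1,h)\in K\}$. Conjugation by the elements $\hat g$
shows that this subgroup is normal in $L$. For every $g\in L$ the
elements
\[
(1,x^2)=(ax)^2,\qquad (1,[x,g])=[ax,\hat g],\qquad
(1,[b,g])=[d,\hat g]
\]
lie in $K$. So in $L/N$ the images of $x$ and $b$ are central, and
$x^2=1$. Now $d=(1,b)$ commutes with $xa=(x,1)$, so the images of $d$
and $a$ commute as well. Thus $L/N$ is generated by commuting elements
of order at most two, and $K\subset N$. This means that
$1\times K\subset K$, and conjugation by $a$ gives
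$K\times K\subset K$.

By induction, $K$ contains the product of $2^n$ copies of $K$ acting
below the vertices of level $n$. This product lies in $rist_L(n)$. It
has finite index in $L$, being the kernel of the map given by sections
from the stabilizer of level $n$ to the finite group $(L/K)^{2^n}$.
\end{proof}

The group $L$ is called \emph{contracting} if there is a finite set
$\Nuc$ which contains, for each $g\in L$, all sections of $g$ at
sufficiently deep levels. In \cite{dg} this is deduced from the theorem
of Bondarenko and Nekrashevych on bounded automata
\cite[Section~3.9]{nek}. It can also be checked directly, by the usual
test on products of two elements \cite[Section~2.11]{nek}.

\begin{proposition}\label{contract}
The group $L$ is contracting.
\end{proposition}

\begin{proof}
For $i,j\in\{0,1\}$ put $W_{ij}=x^i\{1,b,c,d\}x^{-j}$, and let $\Nuc$
be the union of $\{a\}$ and the four sets $W_{ij}$. An element of
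$W_{ij}$ sends the letter $1-j$ to $1-i$, and its section at $1-j$ is
again in $W_{ij}$. Its section at the other letter is $1$ or $a$. Thus
$\Nuc$ is a symmetric generating set closed under taking sections.

Let $g\in W_{ij}$ and $h\in W_{kl}$. If $j=k$, then $gh\in W_{il}$. If
$j\neq k$, then for each letter $u$ one factor of
$(gh)|_u=g|_{h(u)}\,h|_u$ is $1$ or $a$. The sections of $a$ are
trivial. It follows that a product of two elements of $\Nuc$ has all
its sections of level $2$ in $\Nuc$. By induction, a product of $2^r$
elements of $\Nuc$ has all its sections of level at least $2r$ in
$\Nuc$.
\end{proof}

The epimorphism will be the transfer character of a commensurated
subset, a classical construction described in \cite{cor}. For
commensurated subsets in the boundary of a rooted tree, see \cite{mnz}
and the references there.

\begin{proposition}\label{index}
There is a homomorphism $\chi:L\to\Z$ with $\chi(x)=1$.
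\end{proposition}

\begin{proof}
Let $L$ act on infinite binary sequences, and let $P$ be the set of
sequences with finitely many ones, that is, the binary expansions of
$0,1,2,\dots$. Each of the involutions $a,b,c,d$ changes at most one
letter of any sequence, and so preserves $P$. The adding machine maps
$P$ onto $P\setminus\{000\dots\}$. Hence $gP$ is commensurate with $P$
for all $g\in L$. Put $\chi(g)=\ind(P,gP)$. Then $\chi(x)=1$, and by
\eqref{add}
\[
\chi(gh)=\ind(P,gP)+\ind(gP,ghP)=\chi(g)+\chi(h).\qedhere
\]
\end{proof}

Propositions~\ref{branch}, \ref{contract} and~\ref{index} together
prove Theorem~\ref{B}.

\end{document}
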